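\documentclass{amsart}

\usepackage{enumerate, amsmath, amsfonts, amssymb, amsthm, hyperref}

\title[Vertex barycenter for arbitrary basepoints]{Vertex barycenter of generalized associahedra with arbitrary basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\bary}{\mathfrak{B}}
\newcommand{\fan}{\mathcal{F}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\wo}{w_\circ}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dotprod}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\Perm}{\mathsf{Perm}^u(W)}
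\newcommand{\Asso}{\mathsf{Asso}^u_c(W)}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\begin{abstract}
We determine the vertex barycenter of the generalized associahedra of Hohlweg, Lange, and Thomas for every finite Coxeter system and every basepoint. It does not depend on the Coxeter element, it lies inside the permutahedron, and it equals the barycenter of the permutahedron if and only if the basepoint is fairly balanced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster complexes of S.~Fomin and A.~Zelevinsky~\cite{FZ} were first realized as polytopes in~\cite{CFZ}. C.~Hohlweg, C.~Lange, and H.~Thomas~\cite{HLT} found a realization~$\Asso$ for each finite Coxeter group~$W$, each Coxeter element~$c$, and each point~$u$ of the open fundamental chamber. It is cut out by some of the facet inequalities of the permutahedron~$\Perm$, whose vertex barycenter is the origin. V.~Pilaud and C.~Stump~\cite{PSbary} proved that the vertex barycenter of~$\Asso$ is also the origin, provided that~$u$ is \emph{fairly balanced}, that is, $\wo(u) = -u$ for the longest element~$\wo$. We drop this hypothesis and describe the barycenter for all basepoints.

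\begin{theorem}
\label{thm:main}
Let~$(W,S)$ be a finite Coxeter system and let~$u$ be any point of the open fundamental chamber.
\begin{enumerate}[(i)]
\item The vertex barycenter~$\bary(u)$ of~$\Asso$ is the same for all Coxeter elements~$c$.
\item The map~$u \mapsto \bary(u)$ extends to a self-adjoint positive semidefinite linear operator. Its kernel is the $(-1)$-eigenspace of~$\wo$ and its image is the fixed space of~$\wo$.
\end{enumerate}
In particular, $\Asso$ and~$\Perm$ have the same vertex barycenter if and only if~$u$ is fairly balanced.
\end{theorem}

The proof does not use the classification. With the classification, we can moreover write down the operator~$\bary$. It suffices to do so for the irreducible groups with~$\wo \neq -1$. Let~$C_a = \frac{1}{a+1}\binom{2a}{a}$ denote the Catalan numbers.

\begin{theorem}
\label{thm:explicit}
The operator~$\bary$ is given as follows.
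\begin{enumerate}[(i)]
\item In type~$I_2(h)$ with~$h$ odd, $\bary(u) = \big(u + \wo(u)\big)/(h+2)$.
\item In type~$A_n$, with simple roots~$e_i - e_{i+1}$ in~$\R^{n+1}$, we have~$\bary(u) = Mu$. Here~$M$ is the doubly stochastic matrix with~$M_{ij} = M_{ji} = M_{i,n+2-j}$ and
\[
M_{ij} = \frac{1}{C_{n+1}} \sum_{\substack{a+b+\ell = n \\ a < i,\; b < n+2-i,\; \ell < j}} C_a C_b C_\ell \qquad \text{for } j \le \min(i, n+2-i),
\]
where~$a$, $b$, $\ell$ are nonnegative integers.
\item In type~$D_n$ with~$n$ odd, with simple roots~$e_i - e_{i+1}$ and~$e_{n-1} + e_n$,
\[
\bary(u) = \frac{2^n C_{(n-1)/2} - C_{n-1}}{(3n-2)\, C_{n-1}} \, \dotprod{u}{e_n} \, e_n.
\]
\item In type~$E_6$, label the diagram so that~$1,2,3,4,5$ is a path and~$6$ is adjacent to~$3$. With~$d_1 = \dotprod{u}{\omega_1 - \omega_5}$ and~$d_2 = \dotprod{u}{\omega_2 - \omega_4}$,
\[
833 \, \bary(u) = (124 d_1 + 12 d_2)(\alpha_1 - \alpha_5) + (47 d_1 + 54 d_2)(\alpha_2 - \alpha_4).
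\]
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{coro:interior}
For all~$W$, $c$, and~$u$, the vertex barycenter of~$\Asso$ is an interior point of~$\Perm$.
\end{corollary}

The subject goes back to an observation of F.~Chapoton on Loday's associahedron~\cite{Loday}. For the balanced realizations of types~$A$ and~$B$ of~\cite{HL}, the equality of the two barycenters is due to C.~Hohlweg, J.~Lortie, and A.~Raymond~\cite{HLR}, and C.~Lange and V.~Pilaud gave another proof in type~$A$~\cite{LP}. The theorem of~\cite{PSbary} settled a conjecture of~\cite{HLT}. C.~Hohlweg, V.~Pilaud, and S.~Stella~\cite[Theorem~42 and Corollary~44]{HPS} then carried it over to the associahedra of cyclic initial seeds. Their statement is worded for exchange submodular right-hand sides. Since its proof invokes~\cite{PSbary}, we read it as concerning the right-hand sides given by fairly balanced points, and Example~\ref{exm:pentagon} shows that some such restriction is needed. In all these results the barycenter is the origin. We do not consider cyclic seeds here.

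We use the brick polytope framework of~\cite{PSbrick, PSbary}. The operations on words in Section~\ref{subsec:operations} and the argument for Proposition~\ref{prop:rotation} are those of~\cite{PSbary}, rewritten so that no condition on~$u$ is needed. The new ingredient is Proposition~\ref{prop:quadratic}. It evaluates the vertices, which are linear functions of~$u$, at vectors \emph{fixed} by~$\wo$, and it expresses their first moment through their second moment. The argument also applies to multi-cluster complexes and to single orbits of the shift, and it sharpens the orbit theorem of~\cite{PSbary} (Section~\ref{subsec:orbits}). Theorem~\ref{thm:explicit} and Corollary~\ref{coro:interior} are proved type by type in Section~\ref{sec:explicit}.

\section{Generalized associahedra}

\subsection{Finite Coxeter groups}

We refer to~\cite{Humphreys} for background. Let~$(W,S)$ be a finite Coxeter system of rank~$n$, acting on a euclidean space~$V$ of dimension~$n$. We scale the simple roots so that~$\dotprod{\alpha_s}{\alpha_s} = 2$, and the fundamental weights~$\omega_s$ form the dual basis. Thus~$s(x) = x - \dotprod{x}{\alpha_s}\alpha_s$. For~$u \in V$ we set~$u_s = \dotprod{u}{\alpha_s}$, so that~$u = \sum_s u_s \omega_s$.

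The involution~$\varphi(s) = \wo s \wo$ of~$S$ satisfies~$\wo(\alpha_s) = -\alpha_{\varphi(s)}$ and~$\wo(\omega_s) = -\omega_{\varphi(s)}$. The space~$V$ is the orthogonal sum of
\[
V^+ = \{ u \mid \wo(u) = u \} \qquad\text{and}\qquad V^- = \{ u \mid \wo(u) = -u \}.
\]
We write~$u^+ = \frac12 (u + \wo(u))$ and~$\bar u = u - \wo(u)$. Note that~$\bar u_s = u_s + u_{\varphi(s)}$.

A \emph{Coxeter element}~$c$ is a product of all the generators in some order. It fixes no nonzero vector, and its order~$h$ is the \emph{Coxeter number}. If some reduced word for~$c$ begins with~$s$, then~$s$ is called \emph{initial} in~$c$, and~$scs$ is again a Coxeter element. Moves~$c \mapsto scs$ of this kind connect any two Coxeter elements.

For reducible~$W$, the polytopes below are products over the irreducible components. We therefore assume that~$W$ is irreducible. Its standard parabolic subgroups~$W_J$ need not be.

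\subsection{Permutahedra and associahedra}

For~$u$ in the open fundamental chamber, the \emph{permutahedron}~$\Perm$ is the convex hull of the orbit~$Wu$. For~$g \in W\omega_s$, put
\[
\eta_u(g) = \dotprod{u}{\omega_s}.
\]
The facet inequalities of~$\Perm$ are then~$\dotprod{x}{g} \le \eta_u(g)$ for~$g \in \bigcup_s W\omega_s$.

The \emph{$c$-Cambrian fan}~$\fan_c$ of~\cite{Reading, RS} is a complete simplicial fan whose number of maximal cones is the Coxeter--Catalan number~$\Cat(W)$. Its rays are generated by the vectors~$c^j(\omega_s)$, where~$s \in S$ and~$j$ runs from~$0$ to the first value with~$c^j(\omega_s) = -\omega_{\varphi(s)}$, see~\cite{HLT, YZ}. We call these vectors \emph{rays}, and we regard a maximal cone as a set of~$n$ rays.

The \emph{$c$-associahedron}~$\Asso$ is defined by the inequalities~$\dotprod{x}{g} \le \eta_u(g)$ for the rays~$g$ of~$\fan_c$. By~\cite{HLT}, its normal fan is~$\fan_c$. If~$(\gamma(T,g))_{g \in T}$ denotes the basis dual to a maximal cone~$T$, then the vertex corresponding to~$T$ is
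\begin{equation}
\label{eq:vertex}
\sum_{g \in T} \eta_u(g) \, \gamma(T,g).
\end{equation}
This expression is linear in~$u$, and we use it for all~$u \in V$.

\begin{example}[The pentagon]
\label{exm:pentagon}
In type~$A_2$, let~$u = (x,y,z)$ with~$x > y > z$ and~$x+y+z = 0$. For~$c = s_1s_2$, the five vertices are
\[
(x,y,z), \quad (y,x,z), \quad (z,x,y), \quad (z,y,x), \quad (x,-2x,x).
\]
Their barycenter~$\frac{y}{5}(-1,2,-1)$ vanishes only for~$y = 0$.
\end{example}

\subsection{Brick polytopes}
\label{subsec:brick}

Let~$\Q = q_1 \cdots q_m$ be a word on~$S$. A \emph{facet} of~$\Q$, or more precisely of its subword complex~\cite{KM}, is a set of positions~$I \subseteq [m]$ whose complement spells a reduced word for~$\wo$. Given~$I$, let~$\pi_j$ be the product of the letters~$q_i$ with~$i \le j$ and~$i \notin I$. The \emph{roots}, the \emph{weights}, and the \emph{brick vector} of~$I$ are
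\[
\sfr(I,j) = \pi_{j-1}(\alpha_{q_j}), \qquad \sfw(I,j) = \pi_{j-1}(\omega_{q_j}), \qquad \B^u_\Q(I) = \sum_{j \in [m]} u_{q_j} \sfw(I,j).
\]
A \emph{commutation} exchanges two adjacent letters which are distinct and commute. It induces a bijection on facets that preserves brick vectors, and we apply such bijections without mention.

Fix a reduced word~$\mathrm{c}$ for~$c$, and let~$\mathrm{w}_\circ(\mathrm{c})$ be the leftmost subword of~$\mathrm{c}\mathrm{c}\mathrm{c}\cdots$ which is a reduced word for~$\wo$. For~$k \ge 0$, a \emph{$(c,k)$-word} is a word obtained from~$\mathrm{c}^k \mathrm{w}_\circ(\mathrm{c})$ by commutations. It has length~$m = n(k + h/2)$, and its subword complex is the \emph{multi-cluster complex} of C.~Ceballos, J.-P.~Labb\'e, and C.~Stump~\cite{CLS}. The only facet of a $(c,0)$-word is empty, and we call its brick vector~$\Omega^u_c$. For a facet~$I$ of a $(c,k)$-word~$\Q$, we set
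\[
\sfv^u_\Q(I) = \B^u_\Q(I) - \Omega^u_c.
\]

The case~$k = 1$ describes the associahedron, by~\cite[Section~6]{PSbrick} (see also~\cite[Section~2.4]{PSbary}). Namely, for~$i \in I$ the weight~$\sfw(I,i)$ depends only on~$i$, and this identifies the subword complex with the fan~$\fan_c$. The basis dual to the cone~$(\sfw(I,i))_{i \in I}$ is~$(\sfr(I,i))_{i \in I}$, and the corresponding vertex~\eqref{eq:vertex} is~$\sfv^u_\Q(I)$.

By~\cite[Theorem~2.7]{CLS}, a word~$\Q$ is a $(c,k)$-word for some~$c$ and~$k$ if and only if it contains a reduced word for~$\wo$ and any two non-commuting generators alternate in~$\Q\,\varphi(\Q)$. They then alternate throughout the bi-infinite word~$\widetilde\Q = \cdots \varphi(\Q) \, \Q \, \varphi(\Q) \cdots$, and~$c$ is given by the order of first occurrences in~$\Q$. This has three consequences for a $(c,k)$-word~$\Q$ with first letter~$s$.
\begin{enumerate}[(W1)]
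\item The \emph{rotation}~$\Q' = q_2 \cdots q_m \varphi(q_1)$ is an $(scs,k)$-word.
\item The word~$\varphi(\Q)$ is a $(\wo c \wo, k)$-word, and~$\Q^* = \varphi(q_m) \cdots \varphi(q_1)$ is a $(c^{-1},k)$-word.
\item All generators occur equally often in~$\Q\,\varphi(\Q)$. Hence the number~$m_t$ of occurrences of~$t$ in~$\Q$ satisfies~$m_t + m_{\varphi(t)} = h+2k$.
\end{enumerate}

\section{The proof}

By Section~\ref{subsec:brick}, Theorem~\ref{thm:main} is the case~$k=1$ of the following statement.

\begin{theorem}
\label{thm:multi}
Let~$k \ge 1$, let~$\Q$ be a $(c,k)$-word with~$f$ facets, and let~$\bary_k(u)$ be the mean of the vectors~$\sfv^u_\Q(I)$ over all facets~$I$. Then~$\bary_k$ does not depend on~$c$, and
\[
\dotprod{\bary_k(u)}{z} = \frac{2}{(h+2k) f} \sum_I \dotprod{\sfv^{u^+}_\Q(I)}{\sfv^{z^+}_\Q(I)}
\]
for all~$u,z \in V$. The kernel of~$\bary_k$ is~$V^-$ and its image is~$V^+$.
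\end{theorem}

We first follow the vectors~$\sfv^u_\Q(I)$ through three operations on~$\Q$. We then show that their mean is invariant under rotation. The formula comes from using this invariance once for each letter of~$\Q$.

\subsection{Three operations}
\label{subsec:operations}

In this section, $\Q$ is a $(c,k)$-word with~$k \ge 0$, the set~$I$ is a facet of~$\Q$, and~$u \in V$ is arbitrary.

\begin{lemma}[Rotate]
\label{lem:rotate}
Subtracting~$1$ modulo~$m$ from all positions gives a bijection~$I \mapsto I'$ from the facets of~$\Q$ to those of~$\Q'$. Let~$s = q_1$, and let~$\varepsilon = e$ if~$1 \in I$ and~$\varepsilon = s$ otherwise. Then
\begin{equation}
\label{eq:rotate}
\B^u_{\Q'}(I') = \varepsilon \big( \B^u_\Q(I) - \bar u_s \omega_s \big) \qquad\text{and}\qquad \Omega^u_{scs} = s \big( \Omega^u_c - \bar u_s \omega_s \big).
\end{equation}
Consequently:
\begin{enumerate}[(i)]
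\item $\sfv^u_{\Q'}(I') - \sfv^u_\Q(I) \in \R\alpha_s$.
\item The rotation changes~$\|\B^u_\Q(I)\|^2 - \|\Omega^u_c\|^2$ by~$-2 \bar u_s \dotprod{\sfv^u_\Q(I)}{\omega_s}$.
\item If~$u \in V^+$, then~$\Omega^u_c = 0$ and~$\sfv^u_{\Q'}(I') = \varepsilon(\sfv^u_\Q(I))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bijection follows from~$s \wo \varphi(s) = \wo$. For~$j > 1$, the weight of~$I'$ at position~$j-1$ is~$\varepsilon(\sfw(I,j))$. Its weight at position~$m$ is~$\varepsilon \wo(\omega_{\varphi(s)}) = -\varepsilon(\omega_s)$, with coefficient~$u_{\varphi(s)}$. Position~$1$ contributed~$u_s \omega_s$ to~$\B^u_\Q(I)$, so we obtain the first equality in~\eqref{eq:rotate}. The second is its special case~$k = 0$.

Statement~(i) holds because~$\varepsilon$ and~$s$ act trivially modulo~$\R\alpha_s$, and~(ii) holds because they are isometries. If~$u \in V^+$, then~$\bar u = 0$. Rotating the~$n$ letters of~$c$ in turn then gives~$\Omega^u_c = c^{-1}(\Omega^u_c)$. Hence~$\Omega^u_c = 0$, and~(iii) follows.
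\end{proof}

\begin{lemma}[Conjugate]
\label{lem:conjugate}
The words~$\Q$ and~$\varphi(\Q)$ have the same facets, and
\[
\sfv^u_{\varphi(\Q)}(I) = \wo \big( \sfv^{\wo(u)}_\Q(I) \big).
\]
\end{lemma}

\begin{proof}
Passing to~$\varphi(\Q)$ conjugates each~$\pi_j$ by~$\wo$. It thus preserves the facets and replaces~$\sfw(I,j)$ by~$-\wo(\sfw(I,j))$. As~$u_{\varphi(t)} = -(\wo(u))_t$ for all~$t \in S$, we get~$\B^u_{\varphi(\Q)}(I) = \wo(\B^{\wo(u)}_\Q(I))$. Now subtract the same equality for~$k = 0$.
\end{proof}

\begin{lemma}[Reverse]
\label{lem:reverse}
The map~$I \mapsto I^* = \{m+1-i \mid i \in I\}$ is a bijection from the facets of~$\Q$ to those of~$\Q^*$, and
\[
\sfv^u_{\Q^*}(I^*) = \sfv^{\wo(u)}_\Q(I).
\]
\end{lemma}

\begin{proof}
Reversal and~$\varphi$ both preserve the set of reduced words for~$\wo$, which gives the bijection. The letters of~$\Q^*$ outside~$I^*$ and before position~$m+1-j$ have product~$\wo (\pi_j^{-1} \wo)^{-1} \wo = \pi_j \wo$. The weight of~$I^*$ at that position is therefore~$-\pi_j(\omega_{q_j})$. With~$z = \wo(u)$, we obtain
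\[
\B^u_{\Q^*}(I^*) - \B^z_\Q(I) = \sum_{j \in [m]} z_{q_j} (\pi_j - \pi_{j-1})(\omega_{q_j}) = \sum_{j \in [m]} (\pi_j - \pi_{j-1})(z) = \wo(z) - z.
\]
The middle equality holds because~$q_j$ fixes all the other fundamental weights. Again, subtract the case~$k = 0$.
\end{proof}

\subsection{Invariance under rotation}

From now on~$k \ge 1$. Rotating the~$n$ letters of~$c$ turns a $(c,k)$-word into a $(c,k)$-word. This induces a permutation~$\tau$ of the facets of~$\Q$, called the \emph{shift}. If a facet is extended $m$-periodically to~$\widetilde\Q$, then~$\tau$ moves each of its positions to the preceding occurrence of the same letter. This description shows that~$\tau$ commutes with commutations and rotations, and that~$I \mapsto I^*$ turns~$\tau$ into~$\tau^{-1}$.

For a nonempty $\tau$-stable set~$\orbit$ of facets of~$\Q$, define a linear operator by
\[
\bary_\orbit(u) = \frac{1}{|\orbit|} \sum_{I \in \orbit} \sfv^u_\Q(I).
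\]

\begin{proposition}
\label{prop:rotation}
The operator~$\bary_\orbit$ does not change when~$\Q$ and~$\orbit$ are rotated any number of times. Moreover, it commutes with~$\wo$.
\end{proposition}

\begin{proof}
After commutations that keep the first letter in place, we can assume that~$\Q$ begins with a reduced word~$c_1 \cdots c_n$ for~$c$. Let~$b_j$ be the value of~$\bary_\orbit(u)$ after~$j$ rotations. Lemma~\ref{lem:rotate}\,(i) gives~$b_j - b_{j-1} \in \R\alpha_{c_j}$ for~$j \in [n]$. These differences sum to zero, since~$\orbit$ is $\tau$-stable. The simple roots are linearly independent, so every difference vanishes, and in particular~$b_1 = b_0$. The rotated set is again $\tau$-stable, so the argument can be iterated.

After~$m$ rotations, the word has become~$\varphi(\Q)$ and each facet is back in its original positions. Lemma~\ref{lem:conjugate} then gives~$\bary_\orbit(u) = \wo \bary_\orbit(\wo(u))$.
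\end{proof}

\subsection{Positivity}

The next identity is the reason why the barycenter cannot vanish outside~$V^-$.

\begin{proposition}
\label{prop:quadratic}
For every nonempty $\tau$-stable set~$\orbit$ and all~$u,z \in V^+$,
\[
\dotprod{\bary_\orbit(u)}{z} = \frac{2}{(h+2k)\,|\orbit|} \sum_{I \in \orbit} \dotprod{\sfv^u_\Q(I)}{\sfv^z_\Q(I)}.
\]
\end{proposition}

\begin{proof}
Let~$b = \bary_\orbit(u)$ and~$j \in [m]$. By Lemma~\ref{lem:rotate}\,(iii), the first~$j-1$ rotations send~$\sfv^u_\Q(I)$ to~$\pi_{j-1}^{-1}(\sfv^u_\Q(I))$, where~$\pi_{j-1}$ depends on~$I$. By Proposition~\ref{prop:rotation}, these vectors still have mean~$b$. Taking the scalar product with~$\omega_{q_j}$ gives
\[
\dotprod{b}{\omega_{q_j}} = \frac{1}{|\orbit|} \sum_{I \in \orbit} \dotprod{\sfv^u_\Q(I)}{\sfw(I,j)}.
\]
Multiply by~$z_{q_j}$ and sum over~$j \in [m]$. On the right, the weights add up to~$\B^z_\Q(I)$, which equals~$\sfv^z_\Q(I)$ because~$\Omega^z_c = 0$. Hence
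\[
\sum_{t \in S} m_t \, z_t \dotprod{b}{\omega_t} = \frac{1}{|\orbit|} \sum_{I \in \orbit} \dotprod{\sfv^u_\Q(I)}{\sfv^z_\Q(I)}.
\]
Since~$\bary_\orbit$ commutes with~$\wo$, we have~$b \in V^+$. Thus both~$z_t$ and~$\dotprod{b}{\omega_t}$ change sign when~$t$ is replaced by~$\varphi(t)$, and their product is unchanged. We may therefore replace~$m_t$ by~$\frac12(m_t + m_{\varphi(t)})$. By~(W3), the left-hand side equals~$\frac12(h+2k)\dotprod{b}{z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take for~$\orbit$ the set of all facets. By~(W1) and Proposition~\ref{prop:rotation}, the operator~$\bary_k$ is the same for~$c$ and~$scs$ whenever~$s$ is initial in~$c$. It is thus independent of~$c$. Comparing~$c$ with~$c^{-1}$ by Lemma~\ref{lem:reverse} gives~$\bary_k(u) = \bary_k(\wo(u))$, so~$\bary_k$ vanishes on~$V^-$. It also preserves~$V^+$, as it commutes with~$\wo$. Hence~$\dotprod{\bary_k(u)}{z} = \dotprod{\bary_k(u^+)}{z^+}$, and the formula follows from Proposition~\ref{prop:quadratic}.

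Finally, the facet~$I = [kn]$ of~$\Q = \mathrm{c}^k \mathrm{w}_\circ(\mathrm{c})$ satisfies~$\sfv^u_\Q(I) = ku$. The formula therefore gives~$\dotprod{\bary_k(u)}{u} > 0$ whenever~$u^+ \neq 0$. This determines the kernel and the image.
\end{proof}

\subsection{Orbit barycenter}
\label{subsec:orbits}

Let~$\orbit$ be a $\tau$-orbit of facets of~$\Q$. Apply~$I \mapsto I^*$ and return from~$\Q^*$ to~$\Q$ by rotations and commutations. The result is a $\tau$-orbit~$\orbit^*$. In type~$A$ with~$k=1$, the shift rotates the triangulations of a polygon, and~$\orbit^*$ is the mirror image of~$\orbit$. For~$k=1$ and fairly balanced~$u$, it is shown in~\cite[Section~3.4]{PSbary} that the vertices in~$\orbit \cup \orbit^*$ sum to zero. The following theorem contains this and also describes a single orbit.

\begin{theorem}
\label{thm:orbit}
Let~$\orbit$ be the $\tau$-orbit of a facet~$I$. The operator~$\bary_\orbit$ preserves~$V^-$ and~$V^+$. It is skew-adjoint on~$V^-$ and self-adjoint on~$V^+$, and its adjoint is~$\bary_{\orbit^*}$. For all~$u \in V$,
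\[
\dotprod{\bary_\orbit(u)}{u} = \frac{2}{h+2k} \, \big\| \sfv^{u^+}_\Q(I) \big\|^2.
\]
In particular, if~$u$ is fairly balanced, the barycenter of each $\tau$-orbit is orthogonal to~$u$.
\end{theorem}

\begin{proof}
Both subspaces are preserved by Proposition~\ref{prop:rotation}. The mean over~$\orbit$ of the quantity in Lemma~\ref{lem:rotate}\,(ii) returns to its initial value once the~$n$ letters of~$c$ have been rotated. With Proposition~\ref{prop:rotation}, this gives
\[
0 = \sum_{s \in S} \bar u_s \dotprod{\bary_\orbit(u)}{\omega_s} = \dotprod{\bary_\orbit(u)}{\bar u}.
\]
On~$V^-$ we have~$\bar u = 2u$, so~$\bary_\orbit$ is skew-adjoint there. On~$V^+$ it is self-adjoint by Proposition~\ref{prop:quadratic}. All terms of the sum in that proposition are equal by Lemma~\ref{lem:rotate}\,(iii), which proves the displayed formula. Lemma~\ref{lem:reverse} and Proposition~\ref{prop:rotation} give~$\bary_{\orbit^*} = \bary_\orbit \wo$, and by the above this is the adjoint of~$\bary_\orbit$.
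\end{proof}

\begin{example}
In Loday's coordinates~\cite{Loday}, one rotation orbit of zigzag triangulations of the hexagon consists of~$(1,6,2,1)$, $(2,1,3,4)$, and~$(4,2,1,3)$. Seen from the center of the permutahedron, its barycenter is~$\frac16(-1,3,-3,1)$. This vector is nonzero, and it is orthogonal to the direction~$(3,1,-1,-3)$ of the basepoint.
\end{example}

\section{Explicit values}
\label{sec:explicit}

We now take~$k=1$ and prove Theorem~\ref{thm:explicit}. In type~$I_2(h)$, the word~$\Q$ is alternating of length~$h+2$, its facets are the pairs of cyclically consecutive positions, and~$\tau$ subtracts~$2$ modulo~$h+2$. For odd~$h$ there is a single orbit, and~$V^+$ is a line. Theorem~\ref{thm:orbit} with~$I = \{1,2\}$ gives~$\bary(u) = \frac{2}{h+2} u$ on~$V^+$, which proves~(i).

The remaining types are simply laced, and we assume this in Sections~\ref{subsec:facets} to~\ref{subsec:E6}.

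\subsection{Sums over the cones containing a ray}
\label{subsec:facets}

For a ray~$g$ of~$\fan_c$, define~$\Gamma_c(g) = \sum_{T \ni g} \gamma(T,g)$, summed over maximal cones. By~\eqref{eq:vertex},
\begin{equation}
\label{eq:Gamma}
\Cat(W) \, \bary(u) = \sum_{g} \eta_u(g) \, \Gamma_c(g).
\end{equation}

Let~$s$ be initial in~$c$, and write~$J = S \ssm \{s\}$ and~$c = s c_J$. We place the Cambrian fan~$\fan_{c_J}$ of~$W_J$ in the hyperplane~$\alpha_s^\perp$ by sending the fundamental weights of~$W_J$ to the weights~$\omega_t$, $t \in J$. This preserves scalar products with the roots of~$W_J$, and it sends primitive vectors of the weight lattice to primitive vectors. We use the following properties of Cambrian fans, due to N.~Reading and D.~Speyer, see~\cite{RS} and~\cite[Section~9]{RSinfinite}.
\begin{enumerate}[(F1)]
\item The maximal cones of~$\fan_c$ containing~$\omega_s$ are the cones~$\{\omega_s\} \cup T$ with~$T$ maximal in~$\fan_{c_J}$. In particular, the rays of~$\fan_c$ in~$\alpha_s^\perp$ are the rays of~$\fan_{c_J}$.
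\item The maximal cones of~$\fan_{scs}$ are the cones~$\{-\omega_s\} \cup T$ with~$T$ maximal in~$\fan_{c_J}$, and the images under~$s$ of the maximal cones of~$\fan_c$ not containing~$\omega_s$.
\item $\fan_{c^{-1}} = -\fan_c$.
\item For~$K \subseteq S$, exactly~$\Cat(W_{S \ssm K})$ maximal cones contain all~$\omega_t$ with~$t \in K$.
\end{enumerate}

\begin{lemma}
\label{lem:link}
For every ray~$g \neq \omega_s$ of~$\fan_c$,
\begin{equation}
\label{eq:GammaRotate}
\Gamma_c(g) = s \big( \Gamma_{scs}(s(g)) \big) + \dotprod{\Gamma_{c_J}(g)}{\alpha_s} \, \alpha_s,
\end{equation}
where~$\Gamma_{c_J}(g) = 0$ if~$g \notin \alpha_s^\perp$. Moreover, summing over the rays of~$\fan_{c_J}$,
\begin{equation}
\label{eq:link}
\Cat(W) \dotprod{\bary(u)}{\alpha_s} = \Cat(W_J) \dotprod{u}{\omega_s - \omega_{\varphi(s)}} + \sum_{g} \eta_u(g) \dotprod{\Gamma_{c_J}(g)}{\alpha_s}.
\end{equation}
Here~$\eta_u(g)$ is determined by the orbit of~$g$ under the whole group~$W$.
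\end{lemma}

\begin{proof}
The basis dual to~$\{\pm\omega_s\} \cup T$ consists of~$\pm\alpha_s$ and of the basis dual to~$T$ in the span of the roots of~$W_J$. By~(F1) and~(F2), we thus have
\[
\Gamma_c(g) - \Gamma_{c_J}(g) = s \big( \Gamma_{scs}(s(g)) - \Gamma_{c_J}(g) \big),
\]
which is~\eqref{eq:GammaRotate}. We also have~$\Gamma_c(\omega_s) = -\Gamma_{scs}(-\omega_s) = \Cat(W_J) \, \alpha_s$.

Now multiply~\eqref{eq:GammaRotate} by~$\eta_u(g) = \eta_u(s(g))$ and sum over~$g \neq \omega_s$. By Theorem~\ref{thm:main}, the sum~\eqref{eq:Gamma} has the same value~$\beta$ for~$c$ and for~$scs$. Since~$-\omega_s \in W\omega_{\varphi(s)}$, we find
\[
\beta - \Cat(W_J) \dotprod{u}{\omega_s} \alpha_s = s \big( \beta + \Cat(W_J) \dotprod{u}{\omega_{\varphi(s)}} \alpha_s \big) + \Sigma \, \alpha_s,
\]
where~$\Sigma$ is the last sum in~\eqref{eq:link}. As~$\beta - s(\beta) = \dotprod{\beta}{\alpha_s} \alpha_s$, this proves~\eqref{eq:link}.
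\end{proof}

\begin{lemma}
\label{lem:initial}
Let~$t_0, \dots, t_d$ be a path in the Coxeter diagram, with~$d \ge 0$. If these letters appear in this order in~$c$, then the coefficient of~$\alpha_{t_0}$ in~$\Gamma_c(\omega_{t_d})$ is
\[
\sum_{K \subseteq \{t_0, \dots, t_{d-1}\}} (-1)^{|K|} \Cat(W_{S \ssm (K \cup \{t_d\})}).
\]
Otherwise this coefficient is zero.
\end{lemma}

\begin{proof}
The rays~$\omega_t$ correspond to the first~$n$ positions of~$\mathrm{c}\,\mathrm{w}_\circ(\mathrm{c})$. By Section~\ref{subsec:brick}, the vector~$\gamma(T,\omega_{t_d})$ is thus obtained from~$\alpha_{t_d}$ by applying, from right to left, the letters~$t$ which precede~$t_d$ in~$\mathrm{c}$ and satisfy~$\omega_t \notin T$. The diagram is a simply laced tree. When~$t$ is applied, $\alpha_t$ therefore receives the current coefficient of its neighbor in the direction of~$t_d$. So the final coefficient of~$\alpha_{t_0}$ is~$1$ if the path appears in order and~$T$ avoids~$\omega_{t_0}, \dots, \omega_{t_{d-1}}$, and it is~$0$ otherwise. We conclude by~(F4) and inclusion--exclusion.
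\end{proof}

\subsection{Type \texorpdfstring{$A$}{A}}

Consider type~$A_{N-1}$ with~$c = s_1 \cdots s_{N-1}$, for which~$\fan_c$ is the normal fan of Loday's associahedron~\cite{Loday, HL}. Its rays are indexed by the proper intervals~$[i,j]$ of~$[N]$. The ray~$[i,j]$ is~$\omega_j - \omega_{i-1}$, with~$\omega_0 = \omega_N = 0$, which is the projection of~$e_i + \dots + e_j$ to~$V$. A maximal cone is the set of proper subtrees of a binary tree~$T$ whose~$N$ nodes are labeled in inorder. Here a subtree consists of a node and all its descendants. If the subtree~$[i,j]$ has root~$p$, and~$p$ has parent~$p'$, then~$\gamma(T,[i,j]) = e_p - e_{p'}$.

For~$a < p$ and~$b \le N-p$, the number of trees in which the left and right subtrees of the node~$p$ have sizes~$a$ and~$b$ is
\begin{equation}
\label{eq:trees}
C_a \, C_b \, C_{N-1-a-b}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,(ii)]
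Let~$N = n+1$, let~$u = (x_1, \dots, x_N)$, and put~$F(\ell) = x_1 + \dots + x_\ell$. At the vertex of a tree, the coordinates in a subtree of size~$\ell$ sum to~$F(\ell)$. If the node~$i$ has subtrees of sizes~$a$ and~$b$, the $i$th coordinate is therefore~$F(a+b+1) - F(a) - F(b)$.

This formula makes sense on all of~$\R^N$. Let~$M$ be the matrix of its mean over all trees. Then~$M$ fixes~$(1, \dots, 1)$ and restricts to~$\bary$ on~$V$. By Theorem~\ref{thm:main}, it is symmetric and satisfies~$M_{ij} = M_{i,N+1-j}$, and its rows sum to~$1$.

The variable~$x_N$ appears in the $i$th coordinate only when~$i$ is the root. Hence~$C_N M_{i1} = C_N M_{iN} = C_{i-1} C_{N-i}$, which is the term~$\ell = 0$ of the claimed sum. For~$1 \le \ell < \min(i, N+1-i)$, the difference~$C_N (M_{i,\ell+1} - M_{i\ell})$ is the number of trees with~$a = \ell$, plus the number with~$b = \ell$, minus the number with~$a+b+1 = \ell$. By~\eqref{eq:trees} and the Catalan recurrence, it equals
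\[
C_\ell \Big( \sum_{b \le N-i} C_a C_b + \sum_{a < i} C_a C_b - \sum C_a C_b \Big),
\]
where all three sums now run over pairs with~$a+b = N-1-\ell$. Each such pair satisfies at least one of the conditions~$a < i$ and~$b \le N-i$. So exactly the pairs satisfying both remain, and summing over~$\ell < j$ gives the formula.
\end{proof}

The other types need one more formula from type~$A_{N-1}$. Let~$\sigma(p,q) = \sum_{a=0}^{q-1} C_a C_{p-1-a}$. For an interval~$[i,j]$ of size~$\ell$, the coefficient of~$\alpha_t$ in~$\Gamma_c([i,j])$ is
\begin{equation}
\label{eq:interval}
C_{N-\ell} \, \sigma(\ell, t-i+1) - C_\ell \, \sigma(N-\ell, i-1) \qquad \text{if } i-1 \le t \le j,
\end{equation}
and it is zero otherwise. Indeed, among the trees having~$[i,j]$ as a subtree, this coefficient counts those with~$p \le t$ minus those with~$p' \le t$. Since~$p' \in \{i-1, j+1\}$, the two counts agree unless~$i-1 \le t \le j$. In that range~$p' \le t$ means~$p' = i-1$, and both counts follow from~\eqref{eq:trees}.

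\subsection{Type \texorpdfstring{$D$}{D}}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,(iii)]
Here~$V^+ = \R e_n$, so~$\bary(u) = \lambda \dotprod{u}{e_n} e_n$ for some~$\lambda$. We apply~\eqref{eq:link} with~$u = e_n$ and~$\alpha_s = \alpha_n = e_{n-1} + e_n$. The function~$\eta_u$ vanishes on the rays with integer coordinates. On a vector~$(\pm\frac12, \dots, \pm\frac12)$ with~$\ell$ minus signs, it takes the value~$(-1)^\ell/2$.

The group~$W_J$ has type~$A_{n-1}$. We order its generators as~$s_{n-1}, s_{n-2}, \dots, s_1$ and take their product for~$c_J$. As~$s_n$ is adjacent only to the second one, $\dotprod{\Gamma_{c_J}([i,j])}{\alpha_n}$ is the negative of~\eqref{eq:interval} for~$N = n$ and~$t = 2$. The rays with half-integer coordinates are~$[1,1]$, which contributes zero, and~$[2,\ell+1]$ for~$1 \le \ell \le n-1$. The latter is~$\omega_{n-\ell-1} - \omega_{n-1}$, with~$\omega_0 = 0$, and it has~$\ell$ minus signs. Since~$n$ is odd, we obtain
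\begin{align*}
\Cat(D_n) \, \lambda
& = C_n - \frac12 \sum_{\ell=1}^{n-1} (-1)^\ell \big( C_{\ell-1} C_{n-\ell} - C_\ell C_{n-1-\ell} \big) \\
& = C_n - C_{n-1} + \sum_{a=0}^{n-1} (-1)^a C_a C_{n-1-a}
\; = \; 2 \sum_{a \text{ even}} C_a C_{n-1-a} - C_{n-1}.
\end{align*}
It remains to use~$\Cat(D_n) = (3n-2) C_{n-1}$ and Shapiro's identity~$\sum_{a=0}^p C_{2a} C_{2p-2a} = 4^p C_p$, see~\cite{Andrews}.
\end{proof}

\subsection{Type \texorpdfstring{$E_6$}{E6}}
\label{subsec:E6}

Recall that~$\Cat(A_n) = C_{n+1}$, $\Cat(D_4) = 50$, $\Cat(D_5) = 182$, and~$\Cat(E_6) = 833$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\,(iv)]
The space~$V^-$ is defined by~$d_1 = d_2 = 0$, and~$V^+$ is spanned by~$\alpha_1 - \alpha_5$ and~$\alpha_2 - \alpha_4$. By Theorem~\ref{thm:main}, there are numbers~$X$, $Y$, $Z$ such that
\[
833 \dotprod{\bary(u)}{\alpha_1} = X d_1 + Y d_2 \qquad\text{and}\qquad 833 \dotprod{\bary(u)}{\alpha_2} = Y d_1 + Z d_2.
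\]
The statement is equivalent to~$(X,Y,Z) = (201,-30,96)$.

\medskip\noindent\emph{The values of~$Y$ and~$Z$.}
We apply~\eqref{eq:link} with~$s = s_2$ and~$c_J = s_1 \cdot s_6 s_3 s_4 s_5$, of type~$A_1 \times A_4$. The first term is~$84 d_2$. The rays~$\pm\omega_1$ have~$\Gamma_{c_J}(\pm\omega_1) = \pm 42 \alpha_1$ and contribute~$-42 d_1$.

The table lists the rays~$g$ of the factor~$A_4$ for which~\eqref{eq:interval} is nonzero with~$N = 5$ and~$t = 2$. It also gives the index~$r$ such that~$g \in W\omega_r$, which is determined by the norm of~$g$ and its class modulo the root lattice.
\[
\begin{array}{c|c|c|r@{\qquad\qquad}c|c|c|r}
\text{interval} & g & r & \text{value} & \text{interval} & g & r & \text{value} \\
\hline
{[1,2]} & \omega_3 & 3 & 10 & {[2,4]} & \omega_5 - \omega_6 & 5 & -1 \\
{[1,3]} & \omega_4 & 4 & 6 & {[2,5]} & -\omega_6 & 6 & -9 \\
{[1,4]} & \omega_5 & 5 & 7 & {[3,3]} & \omega_4 - \omega_3 & 1 & -7 \\
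{[2,2]} & \omega_3 - \omega_6 & 6 & 9 & {[3,4]} & \omega_5 - \omega_3 & 2 & -6 \\
{[2,3]} & \omega_4 - \omega_6 & 1 & 1 & {[3,5]} & -\omega_3 & 3 & -10
\end{array}
\]
Weighted by~$\dotprod{u}{\omega_r}$, these values sum to~$-6 d_1 - 6 d_2$. This sum enters~\eqref{eq:link} with the factor~$\Cat(A_1) \dotprod{\alpha_3}{\alpha_2} = -2$. The total is~$-30 d_1 + 96 d_2$, as claimed.

\medskip\noindent\emph{The value of~$X$.}
We abbreviate Coxeter elements by their strings of indices. We apply~\eqref{eq:link} with~$u = \alpha_1$, $s = s_1$, and~$c = 154632$. The function~$\eta_u$ is~$1$ on~$W\omega_1$ and~$0$ on the other rays. The rays~$c^j(\omega_1)$ are
\[
\omega_1, \quad \omega_2 - \omega_1, \quad \omega_3 - \omega_5 - \omega_6, \quad \omega_2 - \omega_4, \quad \omega_2 - \omega_1 - \omega_6, \quad -\omega_5,
\]
and three of them lie in~$\alpha_1^\perp$. If~$\mu(g)$ denotes the coefficient of~$\alpha_2$ in~$\Gamma_{54632}(g)$, then
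\[
X = 182 - \mu(\omega_3 - \omega_5 - \omega_6) - \mu(\omega_2 - \omega_4) - \mu(-\omega_5).
\]
The rest of the computation takes place in~$W_J$, of type~$D_5$. By~(F3) and Lemma~\ref{lem:initial} for the path~$2,3,4,5$,
\[
\mu(-\omega_5) = -(50 - 14 - 8 - 14 + 4 + 5 + 4 - 2) = -25.
\]

By~\eqref{eq:GammaRotate}, rotating a letter other than~$2$ preserves the coefficient of~$\alpha_2$. Rotating~$5,4,6,3,5,4,6,5$ in this order turns~$54632$ into~$23456$. It sends~$\omega_3 - \omega_5 - \omega_6$ to~$\omega_3 - \omega_2$, and it sends~$\omega_2 - \omega_4$ to~$g = \omega_4 + \omega_6 - \omega_3$. Equality~\eqref{eq:GammaRotate} and Lemma~\ref{lem:initial} now give
\begin{align*}
\Gamma_{23456}(\omega_3 - \omega_2) & = s_2 \Gamma_{34562}(\omega_2) = s_2 (42\alpha_2 + 32\alpha_3) = -10\alpha_2 + 32\alpha_3, \\
\Gamma_{34562}(g) & = s_3 s_2 \Gamma_{45632}(\omega_2) = s_3 s_2 (42\alpha_2 + 32\alpha_3 + 26\alpha_4 + 23\alpha_6) \\
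& = -10\alpha_2 + 7\alpha_3 + 26\alpha_4 + 23\alpha_6, \\
\Gamma_{3456}(g) & = s_3 \Gamma_{4563}(\omega_3) = s_3 (10\alpha_3 + 6\alpha_4 + 5\alpha_6) = \alpha_3 + 6\alpha_4 + 5\alpha_6.
\end{align*}
The first line shows that~$\mu(\omega_3 - \omega_5 - \omega_6) = -10$. Since
\[
\Gamma_{23456}(g) = s_2 \Gamma_{34562}(g) + \dotprod{\Gamma_{3456}(g)}{\alpha_2} \, \alpha_2,
\]
the other lines show that~$\mu(\omega_2 - \omega_4) = 17 - 1 = 16$. Hence~$X = 182 + 10 - 16 + 25 = 201$.
\end{proof}

\subsection{Position in the permutahedron}

\begin{proof}[Proof of Corollary~\ref{coro:interior}]
The origin is interior to~$\Perm$, which settles the case~$\wo = -1$. In types~$I_2(h)$ and~$D_n$ with~$h$ and~$n$ odd, we have~$\bary(u) = \lambda u^+$, where~$u^+ \in \Perm$ and~$0 < \lambda < 1$. For~$D_n$, the upper bound follows from~$2^n C_{(n-1)/2} \le 2 C_n < 8 C_{n-1}$. In type~$A_n$, the doubly stochastic matrix~$M$ has positive entries. By Birkhoff's theorem, it is a convex combination of all permutation matrices with positive coefficients, so~$Mu$ is interior.

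In type~$E_6$, the positive semidefinite operator~$\bary$ has trace~$356/833$, so~$\|\bary(u)\| < \|u\|/2$. The inverse Cartan matrix shows that~$\dotprod{\omega_r}{\omega_t} \ge \frac12 \|\omega_r\| \|\omega_t\|$ for all~$r$ and~$t$. For every~$g \in W\omega_t$, we conclude that
\[
\dotprod{\bary(u)}{g} < \tfrac12 \|u\| \|\omega_t\| \le \tfrac12 \sum_r u_r \|\omega_r\| \|\omega_t\| \le \eta_u(g). \qedhere
\]
\end{proof}

\end{document}
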